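\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\oO}{\overline\Omega}
\newcommand{\Hm}{\mathscr H^{n-1}}
\DeclareMathOperator{\dist}{dist}

\title[Collisions in mean curvature flow]{On collisions in the mean curvature flow with obstacles and a right-angle boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under mean curvature flow with obstacles and a right-angle boundary condition, a hypersurface can collide with the wall of the container, or with a part of itself that rests on an obstacle. We describe the flow past such collisions in every dimension. It is unique if the speed of impact is positive. If the contact is also nondegenerate, the flow is immediately regular again, and the hole that opens is asymptotic to an explicit Riemannian ball whose Euclidean diameter is of order $t^{1/3}$. The solutions of the Allen-Cahn equation converge to this flow across the collision.
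\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded smooth domain containing two obstacles $O_+$ and $O_-$. A family of hypersurfaces $M_t\subset\oO$ is a \emph{mean curvature flow} (MCF) \emph{with obstacles and a right-angle condition} if it separates a phase containing $O_+$ from a phase containing $O_-$, moves by mean curvature wherever the obstacles do not stop it, and meets the wall $\partial\Omega$ orthogonally.

Several existence theories are available. For obstacles, short-time $C^{1,1}$-solutions are due to Almeida, Chambolle and Novaga \cite{ACN} and to Mercier and Novaga \cite{MN}. Viscosity solutions were constructed by Mercier \cite{Me}, and BV solutions for generic data by Laux and Takasao \cite{LT}. Brakke flows with a right-angle condition were obtained by Mizuno and Tonegawa \cite{MT}, Kagaya \cite{Ka} and Edelen \cite{Ed}. Nik and Takasao \cite{NT}, whose work is our starting point, treated both constraints together. They showed that a subsequence of solutions to a forced Allen-Cahn equation converges for all time to a Brakke flow outside the obstacles. Their theorem does not say whether the limit is determined by the data, or what it looks like after a singularity.

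The constraints create a singularity that the maximum principle forbids for the free flow. A moving sheet can run into a sheet that has been stopped by an obstacle. It can also touch a non-mean-convex wall tangentially, and must then ``pop'', as observed by Edelen \cite{Ed}. We call both events \emph{collisions}. They occur already for a shrinking round sphere. The tangent flow at a collision is a plane of multiplicity two (after reflection, in the case of the wall). Thus Brakke's regularity theorem does not apply, and neither does the theory of cylindrical singularities \cite{BH1}.

Hershkovits and White \cite{HW} proved uniqueness past singularities that have a mean-convex neighborhood. Bao and Haslhofer \cite{BH1,BH2} extended this to the right-angle condition in arbitrary domains. When there are no obstacles, their theorem gives nonfattening past a pop with positive speed. It does not give the regularity or the shape of the continuation. For the shape there are formal predictions in the related problem of two coalescing drops. Kuczynski \cite{Ku} found that in sintering by evaporation and condensation the neck grows like $t^{1/3}$, and Neville \cite{Ne} derived the radius $(3\pi t)^{1/3}$ for MCF by matched asymptotics.

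Near a collision point, let $z$ be the distance from the obstacle or the wall, and let $y\in\R^{n-1}$ be tangential coordinates. The phase being squeezed is a film $\{0\le z\le h(y,t)\}$ with $h(0,T)=0$. The collision has \emph{positive speed} if $\partial_th(0,T)<0$. It is \emph{nondegenerate} if $h(y,T)=Q(y)+O(|y|^3)$ with a positive definite quadratic form $Q$. In that case we set
\begin{equation}\label{eq:D}
D(y):=\inf_{\gamma(0)=0,\ \gamma(1)=y}\int_0^1Q(\gamma)|\gamma'|\,ds,
\qquad
\theta:=\begin{cases}\pi&\text{on an obstacle},\\ \pi/2&\text{on the wall}.\end{cases}
\end{equation}
The function $D$ is homogeneous of degree three and comparable to $|y|^3$. Our results can be summarized as follows (see Theorems \ref{thm:unique}, \ref{thm:regular}, \ref{thm:law} and \ref{thm:AC}).

\begin{theorem*}
Let $n\ge2$. Suppose that the flow is regular on $[0,T)$ and that its singular points at time $T$ are collisions with positive speed, all squeezing the same phase. Then there is $T_1>T$ with the following property.
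\begin{enumerate}
\item The flow has exactly one continuation to $[0,T_1)$ as a weak flow. The Allen-Cahn solutions converge to $\pm1$ on its two phases, without passing to a subsequence.
\end{enumerate}
If the collisions are nondegenerate, then in addition:
\begin{enumerate}
\setcounter{enumi}{1}
\item For $T<t<T_1$, the set $M_t$ is an embedded hypersurface of class $W^{2,p}$ for all $p<\infty$. It is smooth away from the obstacles and meets $\partial\Omega$ orthogonally.
\item At each collision point exactly one hole $H_t\subset\R^{n-1}$ opens in the film. It is star-shaped, and as $t\downarrow T$,
\[
\{D\le(\theta-o(1))(t-T)\}\subset H_t\subset\{D\le(\theta+o(1))(t-T)\}.
\]
\item The Brakke flow of \cite{NT} equals $\Hm\lfloor_{M_t}$ for all $t<T_1$, provided it is integral in $\Omega$. This proviso holds if there are no obstacles, and also for the quartic potential if $n\le3$.
\end{enumerate}
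\end{theorem*}

For example, let a ball of radius $r$ be an obstacle, or be removed from $\Omega$. Let a shrinking sphere that encloses it off-center hit it when its radius is $R$. Then $Q=\frac12(\frac1r-\frac1R)|y|^2$, and the radius of the hole is asymptotic to
\[
\Big(\frac{6\theta\, rR}{R-r}\,(t-T)\Big)^{1/3}.
\]
No symmetry is assumed in the main result, and no convexity or mean convexity of the flow or the domain. By (2), it can be applied again at the next collision. It is not a regularity theory for all singularities: we do not treat collisions with zero speed, and for degenerate contact we prove only (1).

The proof has three ingredients.

(i) We compare one phase with the image of the other under the flow of a vector field, and show that a separation between them persists \emph{even if it vanishes quadratically at finitely many points}. Comparison along symmetries or transversal fields goes back to Barles, Soner and Souganidis \cite{BSS} and Barles, Ley and Mitake \cite{BLM}; see also Smoczyk \cite{Sm}. Separations of variable width are in the spirit of Caffarelli \cite{Ca}, and we treat the wall with a conformal factor as in Giga and Sato \cite{GS}.

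(ii) We apply (i) to a field that generates parabolic dilations about each collision point. Up to time $t$ the errors are $O(t)$, while the separation is at least $ct^{2/3}$, because the hole outruns the parabolic scale. This gives regularity without any analysis of tangent flows.

(iii) We insert the grim reaper profile into test functions, following the perturbed test function method of Evans \cite{Ev}. This shows that the edge of a film of thickness $h$ retracts with speed $\theta/h$, which is the origin of \eqref{eq:D}.

Section \ref{sec:prelim} contains the definitions and assumptions. In Section \ref{sec:AC} we obtain weak flows from the Allen-Cahn equation. The separation estimate is proved in Section \ref{sec:sep}. We use it for uniqueness in Section \ref{sec:unique} and for regularity in Section \ref{sec:regular}. Section \ref{sec:law} determines the growth of the hole, and Section \ref{sec:main} identifies the Allen-Cahn limit. A standard regularity lemma is deferred to the Appendix.

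\section{Notation, weak flows and assumptions}\label{sec:prelim}

\subsection*{Basic notation}
The open sets $O_\pm\subset\subset\Omega$, possibly empty, have smooth boundaries and disjoint closures. The outer unit normals of $\Omega$ and $O_\pm$ are $\nu$ and $N_\pm$. Since $\partial\Omega$ is smooth,
\begin{equation}\label{eq:wall}
(x-x')\cdot\nu(x)\ge-C|x-x'|^2\qquad\text{for }x\in\partial\Omega,\ x'\in\oO .
\end{equation}
The positive constants $c$ and $C$ may change from line to line. The time slices of a space-time set $A$ are denoted by $A_t$. For $p\neq0$ and a symmetric matrix $S$, let $F(p,S)$ be the trace of $S$ on $p^\perp$.

Near a point of $\Sigma=\partial O_+$ or $\Sigma=\partial\Omega$ we use \emph{Fermi coordinates} $(y,z)$. Here $z$ is the signed distance to $\Sigma$, positive in $\Omega\setminus\overline{O_+}$, and $y$ denotes the normal coordinates on $\Sigma$ of the nearest point. Thus $\nabla y_i\cdot\nabla z=0$, and $\partial_\nu=-\partial_z$ on $\partial\Omega$.

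A smooth vector field $X$ is \emph{admissible} if its Fermi components satisfy $X^z=0$ and $\partial_zX^y=0$ on $\partial\Omega$. Its flow then preserves $\oO$ and maps outer normals to positive multiples of outer normals. Admissible fields can be patched by partitions of unity whose members have zero normal derivative on $\partial\Omega$. We call $X$ \emph{repelling} at a point of $\partial O_\pm$ if $\pm X\cdot N_\pm>0$ there.

\subsection*{Weak and regular flows}
We describe a flow by its two closed phases. Condition (F2) below is the usual viscosity inequality for their characteristic functions, cf.\ \cite{GS,Me}.

\begin{definition}
A \emph{weak flow} on $I=[0,T_*)$, $T_*\le\infty$, is a pair $(K,L)$ of relatively closed subsets of $\oO\times I$ with the following properties.
\begin{enumerate}
\item[(F1)] $K_t\cup L_t=\oO$, $K_t\cap O_+=\emptyset$ and $L_t\cap O_-=\emptyset$.
\item[(F2)] Let $(A,O)$ be $(K,O_-)$ or $(L,O_+)$, and let $\varphi$ be smooth. Suppose $\varphi|_A$ has a local maximum at $(x,t)$, where $t>0$, $x\notin\overline O$, $\nabla\varphi\ne0$, and $\partial_\nu\varphi<0$ if $x\in\partial\Omega$. Then $\varphi_t\ge F(\nabla\varphi,\nabla^2\varphi)$ at $(x,t)$.
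\item[(F3)] If $A\in\{K,L\}$, $t>0$ and $x\in A_t$, then $\dist(x,A_s)^2\le8n(t-s)$ for all $s<t$ close to $t$.
\end{enumerate}
We put $M_t:=K_t\cap L_t$.
\end{definition}

By closedness and (F3), $A_t$ is the set of limit points of $A_s$ as $s\uparrow t$. By (F3) and Taylor's formula, at a local maximum of $\varphi|_A$ with $t>0$ and $\nabla\varphi=0$ we have
\begin{equation}\label{eq:deg}
\varphi_t\ge-4n\|\nabla^2\varphi\| .
\end{equation}

A weak flow is \emph{regular} on a time interval if $M_t$ meets $\partial\Omega$ orthogonally and, near each point of $K\cap L$ and in suitable smooth spatial coordinates,
\begin{equation}\label{eq:graph}
K=\{x_1\ge w\},\qquad L=\{x_1\le w\},
\end{equation}
where $w(x_2,\dots,x_n,t)$ is Lipschitz and has a continuous spatial gradient. At the wall we require that $\oO=\{x_n\ge0\}$ in these coordinates. We write $\bn$ for the unit normal pointing into $K_t$, and $V$ for the velocity in the direction $\bn$. It is defined a.e.\ and locally bounded.

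\subsection*{Assumptions at the singular time}
We fix a regular weak flow $(K,L)$ on $[0,T)$ and assume the following.
\begin{enumerate}
\item[(A1)] Each limit point $p$ of $M_t$ as $t\uparrow T$ has a neighborhood in which, for $t<T$ close to $T$, one of three alternatives holds.
\begin{enumerate}
\item[(R)] The representation \eqref{eq:graph} holds, with the stated regularity up to $t=T$.
\item[(C)] $p\in\partial O_+\cup\partial\Omega$, and $K_t=\{0\le z\le h(y,t)\}$ in Fermi coordinates centered at $p$. Here $h$ is smooth up to $t=T$, $h>0$ for $t<T$, $h(0,T)=0$ and $\partial_th(0,T)<0$.
\item[(N)] The neighborhood misses $\overline{O_+}\cup\overline{O_-}$, and $V\ge c>0$ in it.
\end{enumerate}
\end{enumerate}
The contact set in (C) is arbitrary, and (N) allows mean-convex singularities at the same time. Collisions that squeeze $L$ are covered by exchanging the phases. For regularity we also assume:
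\begin{enumerate}
\item[(A2)] Every limit point is of type (R) or (C), and $\nabla_y^2h(0,T)>0$ at each point of type (C).
\end{enumerate}
Under (A2) the set $P$ of collision points is finite.

\section{Allen-Cahn equation and existence of weak flows}\label{sec:AC}

As in \cite{NT}, consider
\begin{equation}\label{eq:AC}
u^\eps_t=\Delta u^\eps-\frac{W'(u^\eps)}{\eps^2}+\frac{g^\eps}{\eps}\sqrt{2W(u^\eps)}\quad\text{in }\Omega\times(0,\infty),\qquad\partial_\nu u^\eps=0\quad\text{on }\partial\Omega .
\end{equation}
Here $W\ge0$ is a smooth double-well potential that vanishes exactly at $\pm1$, with $W''(\pm1)>0$, and $|u^\eps|<1$. Choose $R_0$ such that $O_\pm$ are unions of balls of radius $R_0$. We need only these properties of the data:
\begin{itemize}
\item $g^\eps=\pm c_1$ on $O_\pm$, where $c_1>(n-1)/R_0$;
\item on each compact subset of $\oO\setminus\overline{O_\mp}$ we have $\pm g^\eps\ge0$ for small $\eps$;
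\item $(1-u_0^\eps)/\eps\to0$ locally uniformly in $\oO\setminus K_0$, and $(1+u_0^\eps)/\eps\to0$ locally uniformly in $\oO\setminus L_0$.
\end{itemize}
The data of \cite{NT} have these properties, when $g^\eps$ is cut off without changing sign.

Let $U^\pm$ be the set of points of $\oO\times[0,\infty)$ near which $(1\mp u^\eps)/\eps\to0$ uniformly. Let $K^*$ and $L^*$ be the complements of $U^+$ and $U^-$.

\begin{proposition}\label{prop:exist}
The pair $(K^*,L^*)$ is a weak flow on $[0,\infty)$ with initial slices $(K_0,L_0)$.
\end{proposition}

The argument follows Barles and Souganidis \cite{BS} and Barles and Da Lio \cite{BD}. It rests on one barrier.

\begin{lemma}\label{lem:barrier}
Let $B$ be a ball and $Z=(\oO\cap\overline B)\times[t_1,t_2]$. Suppose $g^\eps\ge\gamma\ge0$ on $Z$ for small $\eps$. Let $\varphi$ be smooth, and assume that on $Z\cap\{\varphi=0\}$,
\[
\nabla\varphi\ne0,\qquad\varphi_t<F(\nabla\varphi,\nabla^2\varphi)+\gamma|\nabla\varphi|,\qquad\partial_\nu\varphi<0\ \text{ at points of }\partial\Omega .
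\]
Let $\Gamma$ be the part of $Z$ where $t=t_1$ or $x\in\partial B$. If $(1-u^\eps)/\eps\to0$ uniformly on a neighborhood in $\Gamma$ of $\Gamma\cap\{\varphi\ge0\}$, then the same holds on compact subsets of $Z\cap\{\varphi>0\}$.
\end{lemma}

\begin{proof}
Let $d$ be the signed distance in $\R^n$ to $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. For small $\sigma$, on $Z\cap\{|d|\le2\sigma\}$ it is smooth and satisfies $d_t-\Delta d\le\gamma-c$, and $\partial_\nu d<0$ on $\partial\Omega$. Let $\eta$ be smooth and nondecreasing, equal to the identity on $[-\sigma,\sigma]$, and locally constant outside $(-2\sigma,2\sigma)$. Let $q'=\sqrt{2W(q)}$ with $q(0)=0$, and put $v=q(\eta(d)/\eps)-a\eps$ for $a>0$. The profile $q$ tends to $\pm1$ exponentially and $\sqrt W$ is locally Lipschitz. Hence
\[
v_t-\Delta v+\frac{W'(v)}{\eps^2}-\frac\gamma\eps\sqrt{2W(v)}\le-\frac{cq'+aW''(q)}{\eps}+O(1)\quad\text{on }Z .
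\]
For each small $a$, the numerator has a positive lower bound. Moreover, $\partial_\nu v\le0$ on $\partial\Omega$. On $\Gamma$, for small $\sigma$ and $\eps$, we have $v\le1-a\eps\le u^\eps$ where $d\ge-\sigma$, and $v<-1$ elsewhere. The comparison principle gives $v\le u^\eps$ on $Z$. Since $a$ can be taken arbitrarily small, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
By symmetry it suffices to consider $K^*$. Clearly $U^+\cap U^-=\emptyset$. If $B_{R_0}(x_0)\subset O_+$, apply the lemma with $\gamma=c_1$, $\varphi=r^2-|x-x_0|^2$ and $B=B_{r'}(x_0)$, where $(n-1)/c_1<r<r'<R_0$. This gives $O_+\times[0,\infty)\subset U^+$, and hence (F1).

Suppose (F2) fails at some point. We may assume that the maximum is strict and equal to $0$. Apply the lemma with $\gamma=0$ to $\varphi+\eta_0$, on a small cylinder about that point and with $\eta_0>0$ small. It shows that the point lies in $U^+$, a contradiction.

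Next let $x_0\notin\overline{O_-}$ and let $R$ be small. Choose $x_1\in\Omega$ with $|x_1-x_0|\le R/8\le\dist(x_1,\partial\Omega)$. Then $(x-x_1)\cdot\nu(x)\ge R/8-CR^2>0$ on $\partial\Omega\cap\overline B_R(x_0)$. We may therefore use
\[
\varphi=\tfrac9{16}R^2-|x-x_1|^2-2n(t-s)
\]
in the lemma. It follows that, if $(1-u^\eps)/\eps\to0$ uniformly on $\overline B_R(x_0)\cap\oO$ at time $s$, then the same holds near $\{x_0\}\times[s,s+R^2/(8n)]$ within $\{t\ge s\}$. This proves (F3), which is trivial for $x_0\in\overline{O_-}$. With $s=0$ it also gives $K^*_0\subset K_0$, and likewise $L^*_0\subset L_0$. Equality follows from $K_0^*\cup L_0^*=\oO$ and \eqref{eq:graph}.
\end{proof}

\section{Separation estimate}\label{sec:sep}

Let $X$ be admissible with flow $\Phi_s$, and let $\kappa\in\{0,1\}$. Let $\mathcal P\subset\oO$ be a finite set on which $X=0$ and $\nabla X=\kappa\,\mathrm{Id}$. Let $\varrho$ be smooth, equal to $|x-p|^2$ near each $p\in\mathcal P$, and positive elsewhere. Assume that for some $c_0>0$ and all small $s>0$,
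\begin{equation}\label{eq:obst}
\begin{aligned}
\dist(\Phi_s(x),O_+)&\ge c_0s\varrho(x)&&\text{for }x\in\oO\setminus O_+,\\
\dist(\Phi_s(x),\oO\setminus O_-)&\ge c_0s\varrho(x)&&\text{for }x\in\overline{O_-}.
\end{aligned}
\end{equation}
If $\mathcal P=\emptyset$ and $\varrho=1$, this holds for every field that is repelling on all of $\partial O_\pm$.

\begin{proposition}\label{prop:sep}
There are $c_2,\Lambda,s_0>0$, depending only on $\Omega,O_\pm,X,\varrho$ and $c_0$, with the following property. Let $(K,L)$ and $(K',L')$ be weak flows, $0<s\le s_0$ and $a,b\ge0$. Suppose that
\[
A_t:=K_{a+t}\qquad\text{and}\qquad B_t:=L'_{b+e^{2\kappa s}t}
\]
are defined for $0\le t\le t_1$, and that $\varrho>0$ and $\varrho\ge\Lambda t$ on $A_t$ for these $t$. If $\dist(\Phi_s(x),B_0)\ge c_0s\varrho(x)$ for $x\in A_0$, then
\[
\dist(\Phi_s(x),B_t)\ge c_2s\varrho(x)\qquad\text{for }x\in A_t,\ 0\le t<t_1 .
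\]
\end{proposition}

\begin{proof}
Put $\lambda=e^{\kappa s}$. In this proof, $C$ does not depend on $s$ or $\Lambda$. Since $\nabla\Phi_s=\lambda\,\mathrm{Id}$ on $\mathcal P$, we have
\begin{equation}\label{eq:basic}
|\nabla^2\Phi_s|\le Cs,\qquad|\nabla\Phi_s-\lambda\,\mathrm{Id}|\le Cs\sqrt\varrho,\qquad|\nabla\varrho|\le C\sqrt\varrho ,
\end{equation}
and $|\partial_\nu\varrho|\le C\varrho$ on $\partial\Omega$. Choose a smooth $\ell\le0$ with $\partial_\nu\ell=-C_*$, where $C_*$ will be fixed in Step 2. For $x\in A_t$ and $x'\in B_t$, set
\[
v=\Phi_s(x)-x',\qquad\omega=\frac{c_0}2\,s\Big(\varrho(x)-\frac{\Lambda t}2\Big)e^{\ell(x)+\ell(x')} .
\]
Then $c_2s\varrho\le\omega\le c_0s\varrho/2$, with $c_2$ independent of $\Lambda$. It suffices to prove $|v|\ge\omega$. Suppose that this fails at some time before $t_1$.

\emph{Step 1: a maximum point.} Let $t_2>0$ be the first time at which $|v|\le\omega/2$ for some pair, or $t_2=t_1$ if there is none. By our assumption or by (F3), there is a pair with $|v|<\omega$ before time $t_2$. For small $\eta>0$, the function
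\[
\Psi=\log\omega-\log|v|-\frac\eta{t_2-t}
\]
therefore has a positive maximum at some $(x,x',t)$ with $0<t<t_2$. There $\omega/2\le|v|<\omega$, so $|v|$ is comparable to $s\varrho(x)$. By \eqref{eq:obst} and (F1), $x\notin\overline{O_-}$ and $x'\notin\overline{O_+}$.

\emph{Step 2: first derivatives.} If $x\in\partial\Omega$, then $\nabla\Phi_s(x)\nu(x)$ is a bounded positive multiple of $\nu(\Phi_s(x))$. By \eqref{eq:wall},
\[
\nabla_x\Psi\cdot\nu=\frac{\partial_\nu\varrho}{\varrho-\Lambda t/2}-C_*-\frac{v\cdot\nabla\Phi_s\,\nu}{|v|^2}\le C-C_* ,
\]
with $C$ independent of $C_*$. Similarly, $\nabla_{x'}\Psi\cdot\nu=-C_*+v\cdot\nu/|v|^2\le C-C_*$ if $x'\in\partial\Omega$. Fix $C_*$ so that both bounds are negative. By \eqref{eq:basic},
\[
|v|\nabla_x\Psi=-\lambda\frac v{|v|}+O(s\sqrt\varrho),\qquad|v|\nabla_{x'}\Psi=\frac v{|v|}+O(s\sqrt\varrho).
\]
For small $s_0$ both gradients are nonzero. Their orthogonal complements have orthonormal bases $(e_i)$ and $(e_i')$ with $|e_i-e_i'|\le Cs\sqrt\varrho$.

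\emph{Step 3: the viscosity inequality.} Put $E_i=(e_i,\lambda e_i')\in\R^{2n}$. We claim that
\begin{equation}\label{eq:two}
\Psi_t\ge\sum_{i=1}^{n-1}\nabla^2_{(x,x')}\Psi\,[E_i,E_i] .
\end{equation}
Make the maximum strict by subtracting a quartic term. Then $\Psi(x,x',t)-j(t-t')^2$ has local maxima on $A\times B$ that converge to our point as $j\to\infty$. At these maxima, apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $A$ and $B$. It gives matrices $S,S'$ with $\operatorname{diag}(S,S')\ge\nabla^2_{(x,x')}\Psi-j^{-1}\mathrm{Id}$, such that
\[
\big(\Psi_t-2j(t-t'),\nabla_x\Psi,S\big)\qquad\text{and}\qquad\big(2j(t-t'),\nabla_{x'}\Psi,S'\big)
\]
are limits of triples $(\varphi_t,\nabla\varphi,\nabla^2\varphi)$ at local maxima on $A$ and on $B$, respectively. The side conditions of (F2) are open and were checked in Steps 1 and 2. Taking the change of time in $B$ into account, (F2) gives
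\[
\Psi_t\ge F(\nabla_x\Psi,S)+\lambda^2F(\nabla_{x'}\Psi,S').
\]
Letting $j\to\infty$, we obtain \eqref{eq:two}.

\emph{Step 4: conclusion.} The first derivative of $v$ along $E_i$ is
\[
(\nabla\Phi_s-\lambda\,\mathrm{Id})e_i+\lambda(e_i-e_i')=O(s\sqrt\varrho),
\]
and the second is $O(s)$. Hence the second derivative of $\log|v|$ along $E_i$ is bounded in absolute value by
\[
C\Big(\frac{s^2\varrho}{|v|^2}+\frac s{|v|}\Big)\le\frac C\varrho .
\]
Also $|\nabla^2\log\omega|\le C/\varrho$, whereas $\Psi_t\le-\Lambda/(2\varrho)$. For large $\Lambda$ this contradicts \eqref{eq:two}.
\end{proof}

\section{Uniqueness beyond the collision time}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Assume (A1). There is $T_1>T$ such that all weak flows with initial slices $(K_0,L_0)$ agree with the given flow before $T$, and with each other before $T_1$. Denote this continuation again by $(K,L)$. There is an admissible repelling field $Y$, with flow $\Upsilon_s$, such that
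\begin{equation}\label{eq:recede}
\dist(\Upsilon_s(K_{t+s}),L_t)\ge cs\qquad\text{for }T\le t<t+s<T_1,\quad s\le s_0 .
\end{equation}
\end{theorem}

\begin{proof}
A continuation exists by Proposition \ref{prop:exist}. In this proof we use Proposition \ref{prop:sep} with $\mathcal P=\emptyset$, $\kappa=0$ and $\varrho=1$, so that it applies on time intervals of length $1/\Lambda$.

\emph{Before $T$.} Let $(K',L')$ be a weak flow with the same initial slices, and let $t_*$ be the supremum of the times up to which it agrees with $(K,L)$. Suppose $t_*<T$. The slices at $t_*$ agree, because they are limits of earlier slices or are the initial ones. On $M_{t_*}$, the normal $\bn$ is tangent to $\partial\Omega$ at the wall and equals $\pm N_\pm$ on $\partial O_\pm$. Hence there is an admissible repelling field $X$ with $X\cdot\bn>0$ on $M_{t_*}$. The proposition with $a=b=t_*$ gives $\Phi_s(K_t)\cap L_t'=\emptyset$ for all small $s$, on a fixed interval after $t_*$. So $\Phi_s(K_t)\subset K_t'$ and $\Phi_{-s}(L'_t)\subset L_t$. Let $s\to0$, and then exchange the two flows. We find that they agree beyond $t_*$, a contradiction.

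\emph{The field $Y$.} We construct an admissible repelling field with
\begin{equation}\label{eq:Y}
Y\cdot\bn+V\ge c>0\qquad\text{on }M_t,\ \text{for }t<T\text{ close to }T .
\end{equation}
These conditions are convex in $Y$, so it is enough to satisfy them near each $p\in\oO$.
\begin{itemize}
\item If $p$ is not a limit point of $M_t$, take an extension of $\pm N_\pm$ when $p\in\partial O_\pm$, and $0$ otherwise.
\item In case (R), extend a large multiple of the limit of $\bn$ at $(p,T)$.
\item In case (N), and in case (C) on the wall, take $Y=0$.
\item In case (C) on $\partial O_+$, take $Y=\alpha\nabla z$ with $\alpha=-\frac12\partial_th(0,T)$. On the resting sheet, $V=0$ and $\bn=\nabla z$. On the moving sheet, $V\to2\alpha$ and $\bn\to-\nabla z$ at $(p,T)$.
\end{itemize}

\emph{Across $T$.} Fix $t_0<T$ close to $T$. Integrating \eqref{eq:Y} in the charts \eqref{eq:graph} gives
\[
\dist(\Upsilon_s(K_{t_0+s}),L_{t_0})\ge cs/2\qquad\text{for }s\le s_0(t_0).
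\]
The constant $c$ does not depend on $t_0$, and so neither does $\Lambda$. We may thus choose $t_0$ with $T_1:=t_0+1/\Lambda>T$. For any two continuations, the proposition with $a=t_0+s$ and $b=t_0$ gives
\[
\dist(\Upsilon_s(K_{t+s}),L'_t)\ge c_2s\qquad\text{for }t_0\le t<t+s<T_1 .
\]
This contains \eqref{eq:recede}. For $t_0<t<T_1$ and small $s$, it also gives $\Upsilon_s(K_t)\subset K'_{t-s}$ and $\Upsilon_{-s}(L'_t)\subset L_{t+s}$. We let $s\to0$ and exchange the flows as before.
\end{proof}

\section{Regularity after a nondegenerate collision}\label{sec:regular}

In Sections \ref{sec:regular} and \ref{sec:law} we assume (A1) and (A2), and translate time so that $T=0$. We consider $0\le t\le t_1$ and decrease $t_1>0$ when necessary. Around $p\in P$ we work in a small Fermi cylinder $Z=\{|y|\le r_0,\ |z|\le r_0\}$, and write $h(y)=Q(y)+O(|y|^3)$ for the thickness at time $0$. Near $Z$,
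\[
K_0=\{0\le z\le h\},\qquad
L_0=\begin{cases}\{z\ge h\}\cup\{z\le0\}&\text{if }p\in\partial O_+,\\ \{z\ge h\}&\text{if }p\in\partial\Omega.\end{cases}
\]
The \emph{hole} $H_t$ is the set of $y$ with $|y|\le r_0$ over which $K_t\cap Z$ has no point. Let $\varrho$ be as in Section \ref{sec:sep}, with $\mathcal P=P$.

\subsection{The hole outruns the parabolic scale}

\begin{lemma}\label{lem:hole}
We have $K_t\cap Z\subset\{0\le z\le h(y)-ct\}$ and $|y|^3\ge ct$ on $K_t\cap Z$. In particular,
\begin{equation}\label{eq:rho}
\varrho\ge ct^{2/3}\qquad\text{on }K_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in K_t\cap Z$. By \eqref{eq:recede}, $\dist(\Upsilon_t(x),L_0)\ge ct$, so $z-h\le-ct$ at $\Upsilon_t(x)$. At $p$ we have $Y\cdot\nabla(z-h)=Y\cdot\nabla z\ge0$. For small $r_0$ it follows that $z-h\le-ct/2$ at $x$. This is the first claim.

Let $t(\rho)$ be the infimum of those $t$ for which $\{|y|\le\rho\}\subset H_{t'}$ for all $t'\in[t,t_1]$. The first claim gives $t(\rho)\le C\rho^2$ for small $\rho$. For $a\in(t(\rho),t_1/2)$ put
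\[
\varphi=\frac\rho2+\frac{c_3(t-a)}{\rho^2}-|y|+\rho^2e^{z/\rho^2},\qquad a\le t<a':=a+\frac{2\rho^3}{c_3}.
\]
At these times, on $K\cap Z\cap\{|y|\le3\rho\}$ we have $|y|>\rho$ and $0\le z\le C\rho^2$. Hence
\[
F(\nabla\varphi,\nabla^2\varphi)\ge c\rho^{-2}-C\rho^{-1}>\varphi_t
\]
there, for a small fixed $c_3$ and all small $\rho$. Moreover $\nabla\varphi\ne0$, and $\partial_\nu\varphi<0$ on the wall. On this part of $K$, the function $\varphi$ is negative at $t=a$ and at $|y|=3\rho$. By (F2), $\varphi-\eta/(a'-t)$ has no positive maximum there for any $\eta>0$. Thus $\varphi\le0$, which gives $|y|>2\rho$ on $K\cap Z$ at time $a+3\rho^3/(2c_3)$.

Since $a$ was arbitrary and $t(2\rho)<t_1/2$, we conclude that $t(2\rho)\le t(\rho)+C\rho^3$. Summing over dyadic radii gives $t(\rho)\le C\rho^3$.
\end{proof}

\subsection{Monotonicity under dilations}
Near $p\in P$ define
\begin{equation}\label{eq:X}
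X=y\cdot\partial_y+(z+\alpha|y|^2)\,\partial_z ,
\end{equation}
where $\alpha>0$ is small on an obstacle and $\alpha=0$ on the wall. This is the radial field in the coordinates $(y,z-\alpha|y|^2)$. It is admissible, $\nabla X(p)=\mathrm{Id}$, and its flow is
\[
\Phi_s(y,z)=\big(e^sy,\ e^sz+\alpha(e^{2s}-e^s)|y|^2\big).
\]
If $z\ge0$, the height of the image is at least $z+\alpha s|y|^2$. Since $y\cdot\nabla h-h=Q+O(|y|^3)$, we also have $h(e^sy)-e^sh(y)\ge cs|y|^2$. So if $z\le h(y)$ and $\alpha$ is small, then $h-z\ge cs|y|^2$ at the image point.

In particular, in a punctured neighborhood of $p$ the field is repelling and satisfies $X\cdot\bn>0$ on $M_0$. All points of $M_0\setminus P$ are of type (R). By patching, we extend $X$ to an admissible field that has these two properties everywhere outside $P$. We decrease $r_0$ so that \eqref{eq:X} holds near $Z$. The estimates above near $P$, and compactness away from $P$, give \eqref{eq:obst} and
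\begin{equation}\label{eq:init}
\dist(\Phi_s(x),L_0)\ge2c_0s\varrho(x)\qquad\text{for }x\in K_0,
\end{equation}
for some $c_0>0$ and all small $s$.

\begin{proposition}\label{prop:dil}
For $0<t<t_1$, $0<s\le s_0$ and $x\in K_t$,
\begin{align}
\dist(\Phi_s(x),L_{e^{2s}t})&\ge cs\varrho(x),\label{eq:par}\\
\dist(\Phi_s(x),L_t)&\ge cs\varrho(x).\label{eq:cone}
\end{align}
\end{proposition}

\begin{proof}
Fix $s$. Inside the cylinders $Z$ we have $K_a\subset K_0$ for $a>0$. Outside them $\varrho\ge c$, and $K_a$ lies in any given neighborhood of $K_0$ when $a$ is small. So for all small $a>0$, \eqref{eq:init} holds for $x\in K_a$ with $c_0$ in place of $2c_0$. By \eqref{eq:rho},
\[
\varrho\ge c(a+t)^{2/3}\ge\Lambda t\qquad\text{on }K_{a+t}
\]
for $t\le t_1$, with $t_1$ independent of $a$ and $s$. Proposition \ref{prop:sep} with $\kappa=1$ and $b=0$ now gives $\dist(\Phi_s(x),L_{e^{2s}(t-a)})\ge c_2s\varrho(x)$ for $x\in K_t$. Let $a\to0$ and use (F3) for $L$. This proves \eqref{eq:par}.

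Let $x'\in L_t$ and $s'=(e^{2s}-1)t\le3st$. By \eqref{eq:recede}, the point $\Upsilon_{-s'}(x')$ is not in $K_{t+s'}$, so it lies in $L_{e^{2s}t}$. Hence \eqref{eq:par} yields
\[
|\Phi_s(x)-x'|\ge s\,(c\varrho(x)-Ct).
\]
By \eqref{eq:rho}, the last term can be absorbed when $t_1$ is small.
\end{proof}

\subsection{Regularity}
The next lemma is a consequence of standard parabolic theory; see the Appendix.

\begin{lemma}\label{lem:lip}
Suppose a weak flow has the form \eqref{eq:graph} near $(x_0,t_0)$, where $t_0$ is an interior time and $w$ is merely Lipschitz. Let the coordinates be Euclidean if $x_0\in\Omega$, and Fermi coordinates with $x_n=z$ if $x_0\in\partial\Omega$. If $x_0\in\partial O_\pm$, assume $\pm e_1\cdot N_\pm>0$. Then locally $w,\nabla w,\nabla^2w,w_t\in L_p$ for all $p<\infty$. Away from the obstacles, the graph is a smooth MCF up to $\partial\Omega$ and meets $\partial\Omega$ orthogonally.
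\end{lemma}

\begin{theorem}\label{thm:regular}
The flow is regular on $(0,t_1)$. Each $M_t$ is an embedded hypersurface of class $W^{2,p}$ for all $p<\infty$, and the flow is smooth up to $\partial\Omega$ away from the obstacles. Near each $p\in P$ the hole $H_t$ is star-shaped about $0$, and
\[
-C\le V\le C|x-p|/t .
\]
\end{theorem}

\begin{proof}
Let $x_0\in M_{t_0}$ with $t_0>0$. By \eqref{eq:cone} and \eqref{eq:rho}, $X(x_0)\ne0$. Choose coordinates as in Lemma \ref{lem:lip}, with $e_1$ in the direction of $X(x_0)$. By \eqref{eq:cone}, there is a fixed truncated open cone $\mathcal C$ about $e_1$ such that $(x+\mathcal C)\cap L_t=\emptyset$ for all $(x,t)\in K$ near $(x_0,t_0)$.

In particular, $x_0+\sigma e_1\notin L_{t_0}$ and $x_0-\sigma e_1\notin K_{t_0}$ for a small $\sigma>0$. Both conditions are open. Therefore every nearby segment parallel to $e_1$ meets $M_t$ at all nearby times. The cone condition shows that it does so exactly once, and that \eqref{eq:graph} holds with $w$ Lipschitz in space.

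By \eqref{eq:recede}, $K_{t+s}$ lies within distance $Cs$ of $K_t$. By \eqref{eq:par}, $K_t$ lies within distance $Cs$ of $K_{e^{2s}t}$. So $w$ is also Lipschitz in time near $t_0$. Lemma \ref{lem:lip} now shows that the flow is regular, and smooth away from the obstacles. The mean curvature equals $V$ off the obstacles, and agrees a.e.\ with that of the obstacle on the contact set. It is thus locally bounded, and elliptic estimates give $W^{2,p}$-bounds for almost every slice, locally uniformly in $t$. These bounds pass to every slice.

Letting $s\to0$ in \eqref{eq:recede} and \eqref{eq:par} gives $Y\cdot\bn+V\ge0$ and $X\cdot\bn-2tV\ge0$. This proves the bounds on $V$. Finally, $\Phi_s(K_t)\subset K_t$, and $\Phi_s$ multiplies $y$ by $e^s$. By Lemma \ref{lem:hole}, an orbit in $K_t$ can leave $Z$ only through $|y|=r_0$. Hence $H_t$ is star-shaped.
\end{proof}

\section{Growth of the hole}\label{sec:law}

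\begin{theorem}\label{thm:law}
Let $D$ and $\theta$ be as in \eqref{eq:D}, and let $0<\theta_-<\theta<\theta_+$. Then for all small $t>0$,
\[
\{D\le\theta_-t\}\subset H_t\subset\{D<\theta_+t\}.
\]
\end{theorem}

We argue along an arbitrary sequence $t_j\downarrow0$. With $\rho=t_j^{1/3}$, introduce the variables
\[
\xi=y/\rho,\qquad\zeta=z/\rho^2,\qquad\tau=t/\rho^3\ge0 .
\]
After passing to a subsequence, the rescaled phases converge to closed sets $K^\infty$ and $L^\infty$ in the sense of Kuratowski. That is, every accumulation point lies in the limit set, and every point of the limit set is a limit of points of the rescaled sets. By Lemma \ref{lem:hole},
\begin{equation}\label{eq:Kinf}
K^\infty\subset\{0\le\zeta\le Q(\xi),\ |\xi|^3\ge c\tau\}.
\end{equation}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
We have $D(\xi)\ge\theta$ on $K^\infty\cap\{\tau=1\}$.
\end{lemma}

\begin{proof}
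Otherwise, for some $\theta'\in(0,\theta)$ and $\eta>0$, the function $\theta'\tau-D(\xi)-\eta/(2-\tau)$ has a positive maximum on $K^\infty\cap\{\tau<2\}$. Let it be attained over $(\xi_0,\tau_0)$. Then $\tau_0>0$, and $\xi_0\ne0$ by \eqref{eq:Kinf}. Put $Q_0=Q(\xi_0)$.

Let $d_Q$ be the distance in the metric $Q^2|d\xi|^2$, and let $\xi_1$ minimize $D$ on a small $d_Q$-sphere about $\xi_0$. Then $D(\xi_1)+d_Q(\xi_1,\cdot)$ is smooth near $\xi_0$ and touches $D$ from above there. Replace $D$ by this function and subtract a quartic term. We obtain a smooth $\varphi(\xi,\tau)$ that has a strict local maximum at $(\xi_0,\tau_0)$ on the projection of $K^\infty$, with $\varphi_\tau<\theta'$ and $|\nabla\varphi|=Q_0$ there.

Choose $k$ with $\theta'<kQ_0<\theta$, and take the grim reaper profile
\[
G(\zeta)=-\frac{Q_0}k\log\cos\big(k(\zeta-\zeta_*)\big).
\]
Here $\zeta_*=Q_0/2$ on an obstacle, and $\zeta_*<0$ is close to $0$ on the wall. In both cases $G$ is smooth near $[0,Q_0]$, because $kQ_0<\theta$. Regard $f=\rho\varphi(\xi,\tau)+\rho^2G(\zeta)$ as a function of $(x,t)$. It has local maxima on $K$ at which $(\xi,\tau)\to(\xi_0,\tau_0)$. At these points $\nabla f\neq0$, and on the wall $\partial_\nu f=-G'(0)<0$. Since
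\[
\rho^2f_t=\varphi_\tau,\qquad\rho^2\nabla^2f=G''\,\nabla z\otimes\nabla z+O(\rho),
\]
condition (F2) gives in the limit
\[
\varphi_\tau\ge\frac{G''Q_0^2}{Q_0^2+(G')^2}=kQ_0>\theta' .
\]
This is a contradiction.
\end{proof}

\subsection{Upper bound}
Let $E$ be the part of $L^\infty$ inside the original film. It consists of the points with $\xi\neq0$ and with $0<\zeta<Q(\xi)$ on an obstacle, or $0\le\zeta<Q(\xi)$ on the wall. We first show that the film keeps its full thickness until its middle level is reached.

\begin{lemma}\label{lem:mid}
If $(\xi_0,\zeta_0,\tau_0)\in E$, then $(\xi_0,Q(\xi_0)/2,\tau)\in E$ for some $\tau\le\tau_0$.
\end{lemma}

\begin{proof}
Suppose not, and put $Q_0=Q(\xi_0)$. Then for some $\sigma>0$ and all large $j$, the set $L$ misses the level $\zeta=Q_0/2$ over $\{|\xi-\xi_0|\le\sigma,\ \tau\le\tau_0+\sigma\}$.

If $\zeta_0>Q_0/2$, consider the part of $L$ over this set with $\rho^2Q_0/2\le z\le h$, and put $\psi=h-z$. If $\zeta_0<Q_0/2$, consider the part with $0\le z\le\rho^2Q_0/2$, and put $\psi=z$ on an obstacle and $\psi=z+\rho^2$ on the wall. On the chosen part, for $\tau<\tau_0+\sigma$, we maximize
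\[
f=\psi-C_1|y-\rho\xi_0|^2-C_2t-\frac{\eta\rho^2}{\tau_0+\sigma-\tau}.
\]
Choose $C_1$ so that $f<0$ where $|\xi-\xi_0|=\sigma$. We also have $f<0$ where $t=0$ or $\psi=0$. Since $t=O(\rho^3)$, for small $\eta$ the function $f$ is positive at the points approximating $(\xi_0,\zeta_0,\tau_0)$.

The maximum is therefore a local maximum of $f|_L$, with $t>0$ and outside $\overline{O_+}$. At that point $\nabla f\ne0$, and $\partial_\nu f=-1$ if it lies on the wall. The Hessian $\nabla^2f$ is bounded independently of $j$ and $C_2$, while $f_t\le-C_2$. For large $C_2$ this contradicts (F2).
\end{proof}

\begin{lemma}\label{lem:upper}
We have $D(\xi)\le\theta$ on $E\cap\{\tau=1\}$.
\end{lemma}

\begin{proof}
Suppose $D=\theta''>\theta$ at such a point. Fix $\theta'\in(\theta,\theta'')$ and put $\mu=(\theta''-\theta')/2$. Choose $\eta\in(0,\mu/2)$ such that
\[
\theta(Q+2\eta)<\theta'Q\qquad\text{on }\mathcal A:=\{\mu/2\le D\le2\theta''\}.
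\]
Since $|\nabla D|\le Q$ a.e., mollification gives a smooth $v$ with
\[
|v-\min(D,2\theta''-D)|\le\eta\quad\text{and}\quad|\nabla v|\le Q+\eta\qquad\text{on }\{D\le3\theta''\}.
\]
The supremum of $v-\theta'\tau-\eta/(2-\tau)$ over $E\cap\{D\le3\theta'',\ \tau<2\}$ exceeds $\mu$, and values above $\mu$ occur only over $\mathcal A$. This function decreases in $\tau$. By Lemma \ref{lem:mid}, the supremum is thus attained at a point $(\xi_0,Q_0/2,\tau_0)$ with $\xi_0\in\mathcal A$ and $Q_0=Q(\xi_0)$. Subtract a quartic term to make the maximum strict in $(\xi,\tau)$, and call the result $\varphi$. Then
\begin{equation}\label{eq:neg}
\varphi_\tau(\xi_0,\tau_0)<-\theta' .
\end{equation}

Choose $k$ with $\theta<kQ_0<2\theta$ and $k(Q_0+2\eta)<\theta'$. Put $m=|\nabla v(\xi_0)|+\eta'$, where $0<\eta'\le\eta$ and $4nk\eta'<\theta'$. Then $mk<\theta'$. We now use a grim reaper that is narrower than the film:
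\[
G(\zeta)=\frac mk\log\cos\big(k(\zeta-\zeta_*)\big),\qquad|\zeta-\zeta_*|<\frac\pi{2k}.
\]
On an obstacle, $\zeta_*=Q_0/2$. On the wall, $\zeta_*>0$ is small, so that $\zeta_*+\pi/(2k)<Q_0$. We have
\begin{equation}\label{eq:G}
G\le0,\qquad-G''=\frac km\big(m^2+(G')^2\big).
\end{equation}

Because $G'$ is unbounded, we compose $G$ with an affine height function. Let $x_j\in\Sigma$ be the point with $y=\rho\xi_0$, let $e=\nabla z(x_j)$, and put $\tilde\zeta=(x-x_j)\cdot e/\rho^2$. Where $|\xi-\xi_0|\le\sigma$ and $\tilde\zeta$ is bounded, we have $|\tilde\zeta-\zeta|\le C\sigma^2+o(1)$. For a small fixed $\sigma$, maximize
\[
f=\rho\varphi(\xi,\tau)+\rho^2G(\tilde\zeta)
\]
over the part of $L$ where $|\xi-\xi_0|\le\sigma$, $|\tau-\tau_0|\le\sigma$, $\tau\geq0$ and $G(\tilde\zeta)$ is defined.

The maximum is attained, since $G\to-\infty$ at the ends of its interval. By the choice of $k$ and $\zeta_*$, all limits of maximum points lie in $E$. Comparison with points approximating $(\xi_0,Q_0/2,\tau_0)$, together with $G\le0$, shows that $(\xi,\tau)\to(\xi_0,\tau_0)$ at the maximum points. They have $t>0$, because $L_0$ does not meet the region considered. So they are local maxima of $f|_L$ outside $\overline{O_+}$. On the wall we have $|\tilde\zeta|<\zeta_*$, hence $G'>0$ and $\partial_\nu f<0$.

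At these points,
\[
\nabla f=b+G'e,\qquad\rho^2\nabla^2f=G''e\otimes e+O(\rho),
\]
where $|b|\to|\nabla v(\xi_0)|<m$ and $b\cdot e=O(\rho)$. Suppose first that $\nabla f\ne0$ along a subsequence. Let $b^\perp$ be the component of $b$ orthogonal to $e$. By (F2) and \eqref{eq:G},
\[
-\varphi_\tau\le\frac{|G''|\,|b^\perp|^2}{|b^\perp|^2+(G'+b\cdot e)^2}+o(1)
\le mk\,\frac{m^2+(G')^2}{m^2+(G'+b\cdot e)^2}+o(1)=mk+o(1),
\]
uniformly in the value of $G'$. This contradicts \eqref{eq:neg}.

If instead $\nabla f=0$ for all large $j$, then $b\to0$ and $G'\to0$. So $m=\eta'$, and \eqref{eq:deg} gives $-\varphi_\tau\le4nk\eta'+o(1)$. This again contradicts \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
If the first inclusion fails along $t_j\downarrow0$, then $K^\infty$ has a point with $\tau=1$ and $D\le\theta_-$. This contradicts Lemma \ref{lem:lower}. If the second fails, then, as $H_{t_j}$ is star-shaped, it contains a point $y_j$ with $D(y_j)=\theta_+t_j$. The whole fiber over $y_j$ lies in $L_{t_j}$. Hence $E$ has a point with $\tau=1$ and $D=\theta_+$, which contradicts Lemma \ref{lem:upper}.
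\end{proof}

\section{Convergence of the Allen-Cahn equation through the collision}\label{sec:main}

We return to the original time variable. Under (A2), we decrease $T_1$ so that Theorem \ref{thm:regular} applies on $(T,T_1)$.

For the data considered in \cite{NT}, let $\mu_t$ be a subsequential limit of the normalized energy measures
\[
\frac1{\sigma_W}\Big(\frac{\eps|\nabla u^\eps|^2}2+\frac{W(u^\eps)}\eps\Big)\,dx,\qquad\sigma_W=\int_{-1}^1\sqrt{2W}.
\]
We use the following facts from \cite[Proposition 5.8, Lemmas 6.3 and 6.4, Theorems 8.4 and 8.6]{NT}.
\begin{itemize}
\item[(a)] $\mu_0=\Hm\lfloor_{M_0}$, and $\mu_t(\oO)$ is nonincreasing.
\item[(b)] $\mu_t$ dominates the perimeter measure in $\Omega$ of the limit phase, and $\mu_t(B_r(x))\le Cr^{n-1}$ on bounded time intervals.
\item[(c)] For $t>0$ and $x\in\operatorname{spt}\mu_t$, the point $(x,t)$ is a limit of points at which $|u^\eps|$ stays bounded away from $1$.
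\item[(d)] For a.e.\ $t$, the measure $\mu_t$ is rectifiable, and its first variation in $\Omega$ is given by a mean curvature vector in $L_2(\mu_t)$.
\end{itemize}
By \cite{NT}, $\mu_t$ is integral outside the closed obstacles for a.e.\ $t$. For the quartic potential and $n\le3$, it is integral in all of $\Omega$. This follows from the bound on $\iint\eps(\Delta u^\eps-W'(u^\eps)/\eps^2)^2$ in \cite[Section 8]{NT} and the theorem of R\"oger and Sch\"atzle \cite{RS}, which states that in these dimensions a bound on this integrand's spatial integral and on the energy implies integrality of the limit.

\begin{theorem}\label{thm:AC}
Assume (A1). On $\oO\times[0,T_1)$, the solutions of \eqref{eq:AC} converge as $\eps\to0$, locally uniformly, to $1$ outside $K$ and to $-1$ outside $L$. Suppose in addition that (A2) holds, and that $\mu_t$ satisfies (a)--(d) and is integral in $\Omega$ for a.e.\ $t$. Then
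\[
\mu_t=\Hm\lfloor_{M_t}\qquad\text{for every }t\in[0,T_1).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:exist} and Theorem \ref{thm:unique}, $(K^*,L^*)=(K,L)$ on $[0,T_1)$. This is the first assertion. By (b) and (c),
\[
\mu_t=\Theta_t\,\Hm\lfloor_{M_t}\qquad\text{with }1\le\Theta_t\le C.
\]
For a.e.\ $t$, the hypersurface $M_t$ is of class $W^{2,p}$ by Lemma \ref{lem:lip}. We may then test (d) with tangential $W^{1,p}$-fields, which shows that $\Theta_t\in W^{1,2}_{\rm loc}(M_t\cap\Omega)$. Being integer-valued, $\Theta_t$ is constant on each component.

We claim that the areas of the components are bounded below, locally uniformly in $t\in[0,T_1)$. This needs proof only for $t$ slightly larger than $T$. Outside the interiors of the cylinders $Z$, the cone condition \eqref{eq:cone} is uniform, so a component reaching that region has area at least $c$. Suppose a component lay in the interior of some $Z$. It is transversal to the radial field \eqref{eq:X}. Its radial projection to the sphere of directions (the closed half-sphere, on the wall) would then have open and closed image, and so would be onto. This is impossible, since $K_t$ misses the axis $y=0$. The claim follows.

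Let $a(t)=\Hm(M_t)$. By the claim, for a.e.\ $t$ the excess $\mu_t(\oO)-a(t)$ is either $0$ or at least $c$. The function $a$ is continuous for $t\ne T$, and left-continuous at $T$ by (A2). It is also lower semicontinuous at $T$, since it is the perimeter of $L_t$ in $\Omega$.

Let $t_*$ be the supremum of the times up to which the excess vanishes, and suppose $t_*<T_1$. By (a) and left continuity, the excess vanishes at $t_*$. As $t\downarrow t_*$,
\[
\mu_t(\oO)\le a(t_*)\le a(t)+o(1).
\]
So the excess vanishes for a.e.\ $t$ in an interval after $t_*$. By (a) and left continuity, it vanishes for all $t$ in that interval. This contradicts the choice of $t_*$.
\end{proof}

Theorems \ref{thm:unique}, \ref{thm:regular}, \ref{thm:law} and \ref{thm:AC} together prove the main result.

\appendix
\section{Proof of Lemma \ref{lem:lip}}

Write $\hat x=(x_2,\dots,x_n)$, and use $\pm(f(\hat x,t)-x_1)$ as test functions in (F2). This shows that $w$ is a viscosity solution of the graphical MCF equation
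\[
\mathcal Lw:=w_t-a(\hat x,w,\nabla w)\cdot\nabla^2w-b(\hat x,w,\nabla w)=0,
\]
where $a$ and $b$ are smooth and $a$ is positive definite. At the wall, it satisfies $\partial_nw=0$ in the viscosity sense. Near $\partial O_+$ we have $O_+=\{x_1<\psi\}$ with $\psi$ smooth, and the equation becomes $\min\{\mathcal Lw,w-\psi\}=0$. The case of $\partial O_-$ is symmetric.

Insert the given $w$ into the second argument of $a$ and $b$. For gradients much larger than the Lipschitz constant of $w$, modify the coefficients so that $a=\mathrm{Id}$ and $b=0$. Then $w$ solves a uniformly parabolic problem whose coefficients are Lipschitz in $(\hat x,t,\nabla w)$. For this problem the comparison principle holds on a small cylinder, or on a half-cylinder with the Neumann condition on its flat side \cite[Sections 7 and 8]{CIL}.

We now solve the same problem with boundary values $w$ by approximation. At the wall we first reflect evenly in $x_n$. The metric has the form $dz^2+g_z$, so the reflected $a$ is Lipschitz and the reflected $b$ is bounded. Mollify the coefficients and the data. At an obstacle, keep the data above $\psi$ and add a smooth source term, nonincreasing in the unknown, that equals a large fixed constant below $\psi$ and vanishes above $\psi+\eta$. The solutions then stay above $\psi$.

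The lower order terms are uniformly bounded. Hence the smooth solutions are equicontinuous up to the boundary, and they satisfy uniform interior H\"older estimates for the gradient; see \cite[Chapter VI]{LSU} and \cite[Chapters XI and XII]{Li}. Linear $L_p$-theory then bounds their second spatial derivatives and time derivatives locally.

A subsequential limit is a viscosity solution with boundary values $w$. At the wall it is even and has a continuous gradient, so its normal derivative vanishes. By comparison, it equals $w$. Schauder theory, in the interior and for the Neumann problem, now gives smoothness away from the obstacles. \qed

\end{document}
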